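\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{\bf Law of the iterated logarithm and integral tests for directed polymers in weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_n$ be the normalized partition function of the directed polymer in an i.i.d.\ environment on $\Z^d$, $d\ge3$. We work in the subcritical phase, where the critical moment exponent $\alpha=p^*(\beta)$ of this martingale exceeds $1+2/d$. We determine the almost sure rate at which $W_n$ approaches its limit. There are three regimes. For $\alpha>2$ we prove a Brownian approximation with a polynomial error, and hence a law of the iterated logarithm with an explicit constant. For $\alpha=2$ and for $\alpha<2$ that law fails and is replaced by an integral test, which is the same for the upper and the lower envelope. For every $\alpha>1+2/d$ we also give an integral test for the largest atom of the endpoint distribution, and show that at a fixed time this atom has exact order $n^{-\frac d2(1-1/\alpha)}$. This confirms, up to tight factors, a rate conjectured by Junk. The main step is to show that high values of the partition function field do not form large clusters.
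\end{abstract}

\section{Introduction}

The subject of this paper is the almost sure behaviour of the directed polymer in a random environment in dimension $d\ge3$. We consider inverse temperatures below the critical one. There the normalized partition function $W_n$ is a uniformly integrable martingale with a positive limit $W_\infty$.

Much is known about convergence in distribution in this phase. The polymer is diffusive \cite{IS,Bol,CY} and obeys a local limit theorem \cite{Sinai,Var,JunkLLT,JLLLT}. Comets and Liu \cite{CL} proved a central limit theorem for $n^{(d-2)/4}(W_\infty-W_n)$ at high temperature, and Cosco and Nakajima \cite{CN} extended it to the whole region where $W_n$ is bounded in $L^2$. Beyond that region, Junk \cite{JunkFl} found that spatial averages of partition functions fluctuate with a different exponent.

These results do not say how fast $W_n$ converges in a fixed typical environment. For the martingales of branching processes, the corresponding question is answered by a law of the iterated logarithm (LIL). See Heyde and Leslie \cite{HL} for Galton--Watson processes, Asmussen \cite{Asm} for multitype processes, and Iksanov and Kabluchko \cite{IK} for branching random walks, that is, polymers on trees. Those proofs use the conditional independence of disjoint subtrees. On the lattice all paths share one environment. In addition, $W_\infty$ has a polynomial tail, so rare space-time sites can produce very large increments.

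We answer the question throughout the subcritical phase. The LIL holds in the $L^2$ region, and an integral test takes over from the $L^2$ threshold on. The same method gives the size of the largest atom of the endpoint distribution. The model and the assumptions are described in Sections \ref{s1.1} and \ref{s1.2}, and the results in Section \ref{s1.3}. Section \ref{s1.4} compares them with earlier work, and Section \ref{s1.5} explains the proofs.

\subsection{Directed polymers in a random environment}\label{s1.1}

Let $(S_n)$ be the simple random walk on $\Z^d$, $d\ge 3$, with law $P$ and expectation $E$. Put $p_n(x):=P(S_n=x\mid S_0=0)$, and let $\pi_d$ be the return probability. The environment $(\omega_{n,x})_{n\ge1,x\in\Z^d}$ is an i.i.d.\ family with law $\pp$, and $\F_n:=\sigma(\omega_{k,x}:k\le n,\ x\in\Z^d)$. Fix $\beta>0$ and set
\[
\zeta_{n,x}:=\frac{\e^{\beta\omega_{n,x}}}{\E\,\e^{\beta\omega_{n,x}}},\qquad
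\eta_{n,x}:=\zeta_{n,x}-1,\qquad \sigma^2:=\E\,\eta_{1,0}^2 .
\]
For $0\le m\le n$ the point-to-point partition function is
\[
Z_{m,n}(y,x):=E\Big[\prod_{k=m+1}^{n}\zeta_{k,S_k}\,1_{\{S_n=x\}}\ \Big|\ S_m=y\Big].
\]
For $m<n$ we put $Z^-_{m,n}(y,x):=Z_{m,n}(y,x)/\zeta_{n,x}$, which is $\F_{n-1}$-measurable. When $(m,y)=(0,0)$ we write $Z_n(x)$ and $Z_n^-(x)$. The normalized partition function and the endpoint distribution are
\[
W_n:=\sum_xZ_n(x),\qquad \mu_n(x):=Z_n(x)/W_n .
\]
Since $W_n-W_{n-1}=\sum_xZ_n^-(x)\eta_{n,x}$, the sequence $(W_n)$ is a positive martingale. We denote its limit by $W_\infty$. There is $\beta_c\in(0,\infty]$ such that $W_\infty>0$ a.s.\ for $\beta<\beta_c$ (weak disorder), and $W_\infty=0$ a.s.\ for $\beta>\beta_c$ \cite{CY}.

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d$, $\beta$, $\pp$ and on fixed exponents, but never on times, sites, scales or thresholds. We write $\|\cdot\|_q$ for the norm of $L^q(\pp)$. We put $g_n(x):=n^{-d/2}\e^{-c|x|^2/n}$, with the same convention for $c$.

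\subsection{Basic assumptions}\label{s1.2}

Let $\alpha=p^*(\beta):=\sup\{q\ge1:\sup_n\|W_n\|_q<\infty\}$. Two assumptions are in force everywhere.
\begin{description}
\item{(H1)} $\omega_{1,0}$ is not constant, and $\E\,\e^{a|\omega_{1,0}|}<\infty$ for all $a>0$.
\item{(H2)} $\alpha>1+2/d$.
\end{description}
Assumption (H2) implies that $W_\infty>0$ a.s. When $\beta_c<\infty$, it is equivalent to $\beta<\beta_c$, by \cite[Proposition 1.1]{JLnear}. Let $\beta_2$ be the $L^2$ threshold, at which $(1+\sigma^2)\pi_d=1$. The cases $\alpha>2$, $\alpha=2$ and $\alpha<2$ correspond to $\beta<\beta_2$, $\beta=\beta_2$ and $\beta>\beta_2$. Moreover $\beta_2<\beta_c$ whenever $\beta_2<\infty$; see \cite{JLtail} and the references there.

\begin{example}\rm
For a standard Gaussian environment, $\beta_2=\sqrt{\log(1/\pi_d)}<\beta_c<\infty$. The assumptions hold exactly for $0<\beta<\beta_c$, and all three cases occur.
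\end{example}

We use two known estimates. The first is \cite[Theorem 2.1]{JLtail}: we have $\alpha<\infty$ and
\begin{equation}\label{tail}
c\,t^{-\alpha}\le\pp(W_\infty>t)\le\pp\Big(\sup_nW_n>t\Big)\le C\,t^{-\alpha},\qquad t\ge1 .
\end{equation}
The second is that, for every $q\in[1,\alpha)$,
\begin{equation}\label{gauss}
\|Z^-_n(x)\|_q\le C\,g_n(x),\qquad n\ge1,\ x\in\Z^d .
\end{equation}
This is proved in \cite{JLLLT}, and for $q<2$ it goes back to \cite{JunkLLT}. Appendix \ref{sA.1} contains a short derivation from the latter paper.

\subsection{Main results}\label{s1.3}

Define
\[
D_n:=\log W_\infty-\log W_n,\qquad \xi(r):=\frac d2-\frac{d+2}{2r},\qquad \xi:=\xi(\alpha).
\]
Thus $\xi(2)=(d-2)/4$, and (H2) says that $\xi>0$. Since $W_\infty-W_n=W_\infty(1-\e^{-D_n})$, each statement about $D_n$ gives one about $W_\infty-W_n$.

\begin{theorem}\label{t1}
Suppose $\alpha>2$, and let
\[
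\Sigma^2:=\frac4{d-2}\Big(\frac d{4\pi}\Big)^{d/2}\frac{\sigma^2(1-\pi_d)}{1-(1+\sigma^2)\pi_d}.
\]
There is $\eps>0$ such that the environment can be realized together with a standard Brownian motion $B$ satisfying
\[
D_n=B\big(\Sigma^2n^{-(d-2)/2}\big)+O\big(n^{-(d-2)/4-\eps}\big)\quad\text{a.s.}
\]
In particular, almost surely,
\[
\limsup_{n\to\infty}\frac{n^{(d-2)/4}D_n}{\sqrt{2\log\log n}}=\Sigma,\qquad
\liminf_{n\to\infty}\frac{n^{(d-2)/4}D_n}{\sqrt{2\log\log n}}=-\Sigma .
\]
\end{theorem}

For a nondecreasing function $\psi:\{2,3,\dots\}\to[1,\infty)$, put
\[
J(\psi):=\sum_{n\ge2}\frac1{n\,\psi(n)^{\alpha}} .
\]

\begin{theorem}\label{t2}
Suppose $\alpha\le2$, and let $\psi$ be as above. If $\alpha=2$, assume also that $\psi(n)/\sqrt{\log n}$ is nondecreasing.
\begin{description}
\item[(i)] If $J(\psi)<\infty$, then $n^{\xi}D_n/\psi(n)\to0$ a.s.
\item[(ii)] If $J(\psi)=\infty$, then almost surely
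\[
\limsup_{n\to\infty}\frac{n^\xi D_n}{\psi(n)}=+\infty,\qquad
\liminf_{n\to\infty}\frac{n^\xi D_n}{\psi(n)}=-\infty .
\]
\end{description}
\end{theorem}

\begin{remark}\rm
(i) For $\psi(n)=(\log n)^{1/\alpha}(\log\log n)^{a}$, $a\ge0$, the series $J(\psi)$ converges if and only if $a>1/\alpha$. So at $\beta_2$ even the normalization $\sqrt{\log n\,\log\log n}$ is too small. For every $\alpha\le2$ we get a law of Chover's type \cite{Cho}:
\[
\limsup_{n\to\infty}\frac{\log(n^\xi|D_n|)}{\log\log n}=\frac1\alpha\quad\text{a.s.}
\]

(ii) The two signs behave alike in Theorem \ref{t2}, although $W_\infty$ has only a right tail. The reason is that a large fluctuation is built up in many steps. Once a large atom has formed, it has a fair chance of growing further, and a fair chance of losing part of its mass.
\end{remark}

We next consider the largest atom and the replica overlap,
\[
\mu_n^*:=\max_x\mu_n(x),\qquad I_n:=\sum_x\mu_n(x)^2 .
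\]
Both tend to zero in weak disorder \cite{CSY}. The following theorem holds for every $\alpha>1+2/d$.

\begin{theorem}\label{t3}
\begin{description}
\item[(i)] Let $a_n:=n^{-\frac d2(1-1/\alpha)}$. There are $c,C>0$ such that, for all $y>0$,
\[
1-\e^{-cy^{-\alpha}}\le\liminf_{n\to\infty}\pp(\mu_n^*>ya_n)
\le\limsup_{n\to\infty}\pp(\mu_n^*>ya_n)\le Cy^{-\alpha}.
\]
If $\alpha<2$, the same holds with $I_n^{1/2}$ in place of $\mu_n^*$.
\item[(ii)] For every nondecreasing $\psi\ge1$, almost surely,
\[
\limsup_{n\to\infty}\frac{n^\xi\mu_n^*}{\psi(n)}=
\begin{cases}0&\text{if }J(\psi)<\infty,\\ \infty&\text{if }J(\psi)=\infty.\end{cases}
\]
\end{description}
\end{theorem}

\subsection{Discussion}\label{s1.4}

Theorem \ref{t1} contains the central limit theorem for $D_n$ of \cite{CL,CN}, on the same range of $\beta$ as \cite{CN}. We know of no earlier LIL for this model, at any temperature. General laws of the iterated logarithm for martingale tail sums are due to Heyde \cite{Hey}.

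Cosco and Nakajima \cite{CN} predicted that the scaling or the limit law must change outside the $L^2$ region. The closest results there are \cite[Theorem 1.1]{JunkFl} and its extension in \cite{JLtail}. They show that centred diffusive averages of partition functions are of size $n^{-\xi+o(1)}$ in probability. The exponent $\xi$, and its explanation by exceptional sites, are therefore due to Junk. Theorem \ref{t2} concerns a single partition function, holds almost surely, and has no $n^{o(1)}$ loss. It is an analogue of Feller's test \cite{Fel} for i.i.d.\ sums with heavy tails.

Upper bounds on $\mu_n^*$ were given in \cite[Section 1.6.4]{JunkLLT}, where the rate $n^{-\frac d2(1-1/\alpha)+o(1)}$ in probability is conjectured. Theorem \ref{t3}(i) proves this rate and shows that $\log(\mu_n^*/a_n)$ is tight. Part (ii) shows that at exceptional times the largest atom is bigger by a factor $n^{1/\alpha+o(1)}$.

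We do not treat $\beta=\beta_c$. There $\alpha=1+2/d$, and the polynomial error terms that we rely on are lost.

\subsection{Outline of the paper and strategy for proofs}\label{s1.5}

As in the branching case \cite{HL,Asm}, we estimate martingale increments over blocks of time and then apply Borel--Cantelli lemmas. Section \ref{s2} provides the two ingredients that take the place of the branching property.

The first is a decoupling. Proposition \ref{p:dec} replaces $D_n$ by the tail of a martingale whose dyadic blocks are independent, and whose terms inside a block have short range dependence. It rests on a quantitative factorization of $Z_n^-(x)$. As in \cite{JunkLLT,JLLLT}, we obtain this by averaging out the environment in a time interval. We only control moments of order $q<\alpha$ of the error. This suffices because the power of $n$ that we gain stays bounded away from zero as $q\uparrow\alpha$.

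The second is Proposition \ref{p:box}. It says that the union bound for a high value in a small box is sharp up to a constant. The lack of control on neighbouring high values is listed in \cite[Section 1.5]{JunkFl} as an obstacle to removing the $n^{o(1)}$. We follow the total mass issued from the box. Widely spread mass rarely doubles, an observation of Junk and Lacoin (see \cite[Lemma 3.7]{JLnear}). We turn this into a good-$\lambda$ inequality, in the sense of \cite{Bur}, which gives a tail bound linear in the volume. That bound in turn controls the number of high values that follow the first one.

Section \ref{s3} proves Theorems \ref{t1} and \ref{t2}. For $\alpha>2$ we use Skorokhod embedding, following Strassen \cite{Str}. For $\alpha<2$ truncation gives the upper bound. For $\alpha=2$ truncation loses a logarithm, which we recover with the mass estimate. Section \ref{s4} proves Theorem \ref{t3}. The Appendix contains two auxiliary estimates.

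\section{Preliminaries}\label{s2}

Sites are written $z=(k,x)$, and we abbreviate $p(z)=p_k(x)$, $Z^-(z)=Z_k^-(x)$, and so on. Sites are ordered lexicographically, time first. A sum of terms $Y(k,x)\eta_{k,x}$ with $\F_{k-1}$-measurable coefficients is then a martingale, revealed one site at a time. For martingale differences $d_i$, $q>1$ and $r=q\wedge2$, Burkholder's inequality \cite{Bur} gives
\begin{equation}\label{mart}
\Big\|\sup_m\Big|\sum_{i\le m}d_i\Big|\,\Big\|_q^r\le C\sum_i\|d_i\|_q^r .
\end{equation}

Let $\Lambda:=\{(k,x):k+x_1+\dots+x_d\text{ is even}\}$. We have $p_k\le Cg_k$. On $\Lambda$, by \cite[Theorem 1.2.1]{Law},
\begin{equation}\label{lclt}
p_k(x)=2\Big(\frac d{2\pi k}\Big)^{d/2}\e^{-d|x|^2/(2k)}+O(k^{-d/2-1}).
\end{equation}
For $s\ge1$,
\begin{equation}\label{sums}
\sum_xg_k(x)^s\le Ck^{-(s-1)d/2},\qquad
\sum_{N<k\le2N}\sum_xg_k(x)^s\le CN^{-s\xi(s)} .
\end{equation}
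Fix once and for all $q_0\in(1+2/d,\alpha\wedge2)$. From \eqref{gauss}, \eqref{mart} and \eqref{sums},
\begin{equation}\label{rate}
\Big\|\sup_{m\ge n}|W_\infty-W_m|\,\Big\|_q\le Cn^{-\xi(q\wedge2)},\qquad q_0\le q<\alpha .
\end{equation}

\subsection{A decoupled martingale}\label{s2.1}

For $1\le b\le n$ let
\[
V_b(n,x):=\sum_yZ^-_{n-b,n}(y,x).
\]
By time reversal, $V_b(n,x)$ has the law of $W_{b-1}$. It is independent of $\zeta_{n,x}$, so \eqref{tail} gives
\begin{equation}\label{Vtail}
\pp\big((1+\zeta_{n,x})V_b(n,x)>t\big)\le Ct^{-\alpha},\qquad t>0 .
\end{equation}
From now on $N$ runs over the powers of two with $N\ge N_0$, where $N_0$ is a large power of two. We let $L=L_N$ be the least power of two with $L\ge N^{1/(10\alpha)}$. For $N<n\le2N$ and $L\le b\le2L$, put
\[
\Delta_b(n,x):=Z_n^-(x)-W_L\,p_n(x)V_b(n,x).
\]

\begin{lemma}\label{l:fac}
There is $\delta\in(0,1/8]$, not depending on $q$, such that for every $q\in[1,\alpha)$,
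\[
\|\Delta_b(n,x)\|_q\le CN^{-\delta}g_N(x).
\]
\end{lemma}

\begin{proof}
We may assume $q\ge q_0$ and $(n,x)\in\Lambda$. For $0\le a\le k\le m<n$ let
\[
G_k(y):=\sum_{y'}p_{m-k}(y'-y)Z^-_{m,n}(y',x).
\]
Telescoping $\sum_yZ_k(y)G_k(y)$ in $k$ gives
\begin{equation}\label{erase}
Z_n^-(x)=\sum_{y,y'}Z_a(y)\,p_{m-a}(y'-y)\,Z^-_{m,n}(y',x)
+\sum_{a<k\le m}\sum_yZ_k^-(y)\eta_{k,y}G_k(y).
\end{equation}
Take $a=L$, $m=n-b$ and $r=q\wedge2$. Given the environment after time $m$, the last sum is a martingale. Also $G_k(y)$ is a conditional expectation of $Z^-_{k,n}(y,x)$, and the three factors in each term are independent. By \eqref{mart} and \eqref{gauss}, the $r$-th power of the $L^q$ norm of this sum is at most
\[
C\sum_{L\le k\le n-L}\sum_yg_k(y)^rg_{n-k}(x-y)^r
\le CN^{-rd/2}\sum_{k\ge L}k^{-(r-1)d/2}\le CN^{-rd/2}L^{-r\xi(r)} .
\]
Here the factor with the larger time index was bounded by its maximum.

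In the first sum of \eqref{erase}, a nonzero term has $|y|\le L$, $|y'-x|\le2L$ and $(m-a,y'-y)\in\Lambda$. For such terms \eqref{lclt} gives $|p_{m-a}(y'-y)-p_n(x)|\le CLN^{-(d+1)/2}$. As $W_L$ and $V_b(n,x)$ are independent and bounded in $L^q$, we obtain
\[
\|\Delta_b(n,x)\|_q\le CN^{-d/2}\big(L^{-\xi(q_0)}+LN^{-1/2}\big)\le CN^{-d/2-2\delta},
\]
where $2\delta:=\min\{\xi(q_0)/(10\alpha),1/4\}$. By \eqref{gauss} we also have $\|\Delta_b(n,x)\|_q\le Cg_N(x)$. The geometric mean of the two bounds gives the claim.
\end{proof}

Let $\cB_N:=(N,2N]\times\Z^d$. On this block define $X(k,x):=0$ for $k\le N+L$, and
\[
X(k,x):=p_k(x)V_{L+m}(k,x)\quad\text{for }k=N+iL+m,\quad 1\le i<N/L,\quad 1\le m\le L .
\]
Then $X(k,x)$ is $\F_{k-1}$-measurable, and it depends only on the environment in $\cB_N$. Let
\[
Q_0:=\Lambda\cap\big((L,2L]\times[0,L)^d\big),\qquad Q_{i,w}:=Q_0+(N+(i-1)L,\,Lw),
\]
for $1\le i<N/L$ and $w\in\Z^d$. These \emph{boxes} are disjoint and cover the sites of $\cB_N$ where $X\ne0$. We call the residue of $(i,w)$ modulo $5$ the \emph{colour} of $Q_{i,w}$. The family $(X(z),\eta_z)_{z\in Q_{i,w}}$ depends only on the environment in
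\[
(N+(i-1)L,\,N+(i+1)L]\times\big(Lw+[-2L,3L)^d\big).
\]
Hence distinct boxes of the same colour carry independent families.

Define, for $n\ge N_0$,
\[
R_n:=\sum_{k>n}\sum_xX(k,x)\eta_{k,x},\qquad M_N:=R_N-R_{2N},\qquad
M_N^*:=\max_{N\le n\le2N}|R_N-R_n| .
\]
By \eqref{mart}, the series converges a.s.\ and in $L^q$ for $q_0\le q<\alpha$, and $\|M_N^*\|_q\le CN^{-\xi(q\wedge2)}$.

\begin{prop}\label{p:dec}
Let $\xi_*:=\xi(\alpha\wedge2)$. There is $\delta_1>0$ such that, almost surely,
\begin{gather}
D_n=R_n+O(n^{-\xi_*-\delta_1}),\label{dec1}\\
\max_{z\in\cB_N}(1+\zeta_z)\,|Z^-(z)-W_LX(z)|=o(N^{-\xi}).\label{dec2}
\end{gather}
\end{prop}

\begin{proof}
Since $N$ is dyadic, a bound $\|Y_N\|_q\le CN^{-a}$ implies $Y_N=O(N^{-a+\eps})$ a.s.\ for every $\eps>0$. We use this repeatedly.

Put $Y(z):=Z^-(z)-W_LX(z)$ for $z\in\cB_N$. Apply \eqref{gauss} at the first $L$ times of the block, and Lemma \ref{l:fac} at the others. For $s\ge1$ and $q_0\le q<\alpha$ this gives
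\[
\sum_{z\in\cB_N}\|Y(z)\|_q^s\le CN^{-s\xi(s)}\big(L/N+N^{-s\delta}\big)\le CN^{-s\xi(s)-\delta}.
\]
With $s=q$, the left side of \eqref{dec2} has $L^q$ norm at most $CN^{-\xi(q)-\delta/\alpha}$. Taking $q$ close to $\alpha$ proves \eqref{dec2}.

With $s=q\wedge2$, \eqref{mart} shows that the maximal partial sum of $Y(z)\eta_z$ over the block has $L^q$ norm at most $CN^{-\xi(q\wedge2)-\delta/2}$. Taking $q$ close to $\alpha$, we get a.s., uniformly in $N\le n\le2N$,
\[
W_{2N}-W_n=W_L(R_n-R_{2N})+O(N^{-\xi_*-\delta/4}).
\]
In the same way, for every $\eps>0$, we have a.s.\ $M_N^*=O(N^{-\xi_*+\eps})$ and, by \eqref{rate}, $W_\infty-W_n=O(n^{-\xi_*+\eps})$. So replacing $W_L$ by $W_\infty$ in the last display costs $O(L^{-\xi_*/2}N^{-\xi_*+\eps})$. Choose $\eps$ small and sum over blocks. This gives
\[
1-\e^{-D_n}=\frac{W_\infty-W_n}{W_\infty}=R_n+O(n^{-\xi_*-\delta_1})
\]
for some $\delta_1\in(0,\xi_*/2)$. Since $D_n^2=O(n^{-2\xi_*+2\eps})$, \eqref{dec1} follows.
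\end{proof}

\subsection{High values in a small box}\label{s2.2}

Let $\cS:=\{y\in[-2L,3L)^d:(0,y)\in\Lambda\}$, and
\[
U(k,x):=\sum_{y\in\cS}Z^-_{0,k}(y,x),\qquad 1\le k\le2L .
\]
Then $U(k,x)\le V_k(k,x)$, with equality on $Q_0$. Also $U(k,x)=0$ unless $x\in[-4L,5L)^d$. List the sites of $[1,2L]\times[-4L,5L)^d$ in order as $z_1,z_2,\dots$; there are $2L(9L)^d$ of them. Put $\G_i:=\sigma(\eta_{z_1},\dots,\eta_{z_i})$, and define the mass martingale
\[
T_i:=|\cS|+\sum_{h\le i}U(z_h)\eta_{z_h},\qquad T^*:=\max_iT_i .
\]
We shall see that $T_i>0$. The next proposition is proved in Section \ref{s2.3}.

\begin{prop}\label{p:box}
Fix $K>2d$. For all large $L$ the following hold.
\begin{description}
\item[(i)] $\pp(T^*>t)\le CL^{d+1}t^{-\alpha}$ for all $t\ge L^{2d}$.
\item[(ii)] $\pp\big(\max_{(k,x)\in Q_0}V_k(k,x)>t\big)\ge cL^{d+1}t^{-\alpha}$ for $L^{2d}\le t\le L^K$.
\end{description}
\end{prop}

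We first record its consequence for a whole block.

\begin{lemma}\label{l:max}
For $1\le u\le N$,
\[
\pp\Big(\max_{z\in\cB_N}X(z)>uN^{-\xi}\Big)\ge cu^{-\alpha}.
\]
For all $u>0$,
\[
\pp\Big(\max_{z\in\cB_N}(1+\zeta_z)X(z)>uN^{-\xi}\Big)\le Cu^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The second bound is a union bound, using \eqref{Vtail} and \eqref{sums}.

By \eqref{lclt}, $p_k(x)\ge c_0N^{-d/2}$ for $(k,x)\in\cB_N\cap\Lambda$ with $|x|\le\sqrt N$. This region contains at least $cN^{1+d/2}L^{-d-1}$ boxes of one colour. Let $t:=c_0^{-1}uN^{(d+2)/(2\alpha)}$. For a suitable fixed $K$, we have $t\in[L^{2d},L^K]$. By Proposition \ref{p:box}(ii) and translation invariance, each of these boxes contains a site with $X>uN^{-\xi}$ with probability at least $cL^{d+1}N^{-1-d/2}u^{-\alpha}$. By independence, at least one of them does so with probability at least $1-\e^{-cu^{-\alpha}}$. As $u\ge1$, the first bound follows.
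\end{proof}

\subsection{Proof of Proposition \ref{p:box}}\label{s2.3}

If $z_i$ has time coordinate $k$, let
\[
f_i(x):=\begin{cases}U(k,x)\zeta_{k,x}&\text{if }(k,x)\in\{z_1,\dots,z_i\},\\ U(k,x)&\text{otherwise.}\end{cases}
\]
We have $\sum_xU(1,x)=|\cS|$ and $\sum_xU(k+1,x)=\sum_xU(k,x)\zeta_{k,x}$. Therefore $T_i=\sum_xf_i(x)>0$. Put
\[
\theta(\eps):=\sum_{m\ge1}\min\big\{\eps^{q_0-1},\,m^{-(q_0-1)d/2}\big\}.
\]
Since $q_0>1+2/d$, we have $\theta(1)<\infty$, and $\theta(\eps)\to0$ as $\eps\to0$.

\begin{lemma}\label{l:fut}
For every $i\ge1$,
\[
\sum_{h>i}\E\big[U(z_h)^{q_0}\mid\G_i\big]\le C\,T_i^{q_0}\,\theta\big(\max\nolimits_xf_i(x)/T_i\big).
\]
\end{lemma}

\begin{proof}
Let $k$ be the time of $z_i$, and let $\eps:=\max f_i/T_i\le1$. The remaining sites at time $k$ contribute at most $\sum_xf_i(x)^{q_0}\le\eps^{q_0-1}T_i^{q_0}$. For $m\ge1$,
\[
U(k+m,x)=\sum_yU(k,y)\zeta_{k,y}Z^-_{k,k+m}(y,x).
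\]
By Minkowski's inequality and \eqref{gauss}, its conditional $L^{q_0}$ norm given $\G_i$ is at most $C(f_i*g_m)(x)$. Young's inequality, applied in both ways, gives
\[
\sum_x(f_i*g_m)(x)^{q_0}\le C\min\Big\{\sum_xf_i(x)^{q_0},\ T_i^{q_0}m^{-(q_0-1)d/2}\Big\}.
\]
Summing over $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:box}(i)]
Write $F(s):=\pp(T^*>s)$. Let $s\ge|\cS|$ and $\eps\in(0,1/2]$. Let $\tau\ge1$ be the first $i$ with $T_i>s$, and put
\[
A:=\{\tau<\infty,\ \max f_\tau\le\eps s\}\in\G_\tau .
\]
By \eqref{Vtail} and a union bound,
\[
\pp(\{\tau<\infty\}\setminus A)\le\pp\Big(\max_h(1+\zeta_{z_h})U(z_h)>\eps s\Big)\le CL^{d+1}(\eps s)^{-\alpha}.
\]
On $A$ we have $s<T_\tau\le T_{\tau-1}+U(z_\tau)\zeta_{z_\tau}\le3s/2$. Apply \eqref{mart} conditionally on $\G_\tau$, and then Lemma \ref{l:fut}. On $A$ this gives
\[
\pp(T^*>2s\mid\G_\tau)\le\pp\Big(\max_{i\ge\tau}(T_i-T_\tau)>s/2\ \Big|\ \G_\tau\Big)\le C\theta(\eps),
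\]
with $C$ independent of $\eps$. Fix $\eps$ so that the right side is at most $4^{-\alpha}$. Then
\[
F(2s)\le CL^{d+1}s^{-\alpha}+4^{-\alpha}F(s),\qquad s\ge|\cS| .
\]
With $s_j:=2^j|\cS|$ and $\phi_j:=s_j^\alpha F(s_j)$, this reads $\phi_{j+1}\le CL^{d+1}+2^{-\alpha}\phi_j$. Since $\phi_0\le|\cS|^\alpha$, we get
\[
\phi_j\le CL^{d+1}+(|\cS|^2/s_j)^\alpha .
\]
For $t\ge L^{2d}$, choose $j$ with $s_j\le t<2s_j$. As $|\cS|\le(5L)^d$, we have $\phi_j\le CL^{d+1}$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:box}(ii)]
Choose $q\in[q_0,\alpha)$ with $K(\alpha-q)<\xi(q_0)$. For $b\ge L$ and $1\le t\le L^K$, \eqref{tail} and \eqref{rate} give
\begin{align*}
\pp(W_b>t)&\ge\pp(W_\infty>2t)-t^{-q}\|W_\infty-W_b\|_q^q\\
&\ge t^{-\alpha}\big(c-CL^{K(\alpha-q)-q\xi(q_0)}\big).
\end{align*}
Let $\cN$ be the number of $z\in Q_0$ with $U(z)>t$. Since $|Q_0|=L^{d+1}/2$, we conclude that $\E\cN\ge c_1L^{d+1}t^{-\alpha}$ for large $L$.

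Now let $\tau$ be the first $i$ with $z_i\in Q_0$ and $U(z_i)>t$, so that $\{\tau<\infty\}=\{\cN\ge1\}$. On this event, Markov's inequality and Lemma \ref{l:fut} give
\[
\E[\cN\mid\G_\tau]\le1+C(T_\tau/t)^{q_0}.
\]
Hence, for $H\ge1$ and $t\ge L^{2d}$, part (i) yields
\begin{align*}
\E\cN&\le(1+CH^{q_0})\pp(\cN\ge1)+C\,\E\big[(T^*/t)^{q_0};\,T^*>Ht\big]\\
&\le(1+CH^{q_0})\pp(\cN\ge1)+CH^{q_0-\alpha}L^{d+1}t^{-\alpha},
\end{align*}
with $C$ independent of $H$. Fix $H$ with $CH^{q_0-\alpha}\le c_1/2$. Comparing the two bounds on $\E\cN$ proves (ii).
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s3}

By \eqref{dec1}, it is enough to prove both theorems with $R_n$ in place of $D_n$. We study the block increments in the three regimes in turn.

\subsection{Case I: $\alpha>2$}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $v_n:=\Sigma^2n^{-(d-2)/2}$. Attach to each site $z$ an independent Brownian motion $B_z$, together with a Skorokhod stopping time $\rho_z$. We choose these pairs identically distributed, with $B_z(\rho_z)$ distributed as $\eta_{1,0}$, $\E\rho_z=\sigma^2$ and $\E\rho_z^2<\infty$. Define the environment by $\eta_z:=B_z(\rho_z)$.

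For a given $N$, run in order through the finitely many $z\in\cB_N$ with $X(z)>0$, and concatenate the paths
\[
t\mapsto X(z)B_z\big(t/X(z)^2\big),\qquad 0\le t\le X(z)^2\rho_z .
\]
Then continue with a further independent Brownian motion. Each $X(z)$ is a function of earlier sites of the same block. So, by scaling and the strong Markov property, the resulting process $B^N$ is a Brownian motion. These processes are independent for different $N$, and
\[
R_N-R_n=B^N(\Theta_n),\qquad \Theta_n:=\sum_{N<k\le n}\sum_xX(k,x)^2\rho_{k,x},\qquad N\le n\le2N .
\]

We next estimate the clock $\Theta_n$. The number of collisions of two independent walks at positive times is geometric, so
\[
\E W_\infty^2=\frac{1-\pi_d}{1-(1+\sigma^2)\pi_d}.
\]
By \eqref{rate}, $\E W_\infty^2-\E W_b^2=O(L^{-(d-2)/2})$ for $b\ge L$. By \eqref{lclt},
\[
\sum_xp_k(x)^2=p_{2k}(0)=2\Big(\frac{d}{4\pi k}\Big)^{d/2}\big(1+O(1/k)\big).
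\]
Consequently, uniformly in $N\le n\le2N$,
\[
\E\Theta_n=v_N-v_n+O\big(v_N(L/N+L^{-(d-2)/2})\big).
\]
Fix $s\in(1,2]$ with $2s<\alpha$. Then $\|X(z)^2\rho_z\|_s\le Cp(z)^2$. Within each of the $(5L)^{d+1}$ residue classes of sites modulo $5L$, the variables $X(z)^2\rho_z$ are independent. Apply \eqref{mart} in each class, and H\"older's inequality to the sum over classes:
\begin{align*}
\Big\|\max_n|\Theta_n-\E\Theta_n|\,\Big\|_s
&\le CL^{(d+1)(1-1/s)}\Big(\sum_{z\in\cB_N}p(z)^{2s}\Big)^{1/s}\\
&\le Cv_N\big(L^{d+1}N^{-1-d/2}\big)^{1-1/s}.
\end{align*}
So for some $\eps>0$, a.s.\ for all large $N$,
\[
\max_{N\le n\le2N}|\Theta_n-(v_N-v_n)|\le v_NN^{-\eps}.
\]

Consider the event that $B^N$ oscillates by more than $v_N^{1/2}N^{-\eps/3}$ on some subinterval of $[0,2v_N]$ of length $v_NN^{-\eps}$. Its probability is at most $CN^\eps\exp(-cN^{\eps/3})$, which is summable. Let $l_N:=v_N-v_{2N}$, and define the reversed Brownian motions $\widetilde B^N(t):=B^N(l_N)-B^N(l_N-t)$ on $[0,l_N]$. Then a.s., uniformly in $N\le n\le2N$,
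\[
R_n-R_{2N}=\widetilde B^N(v_n-v_{2N})+O\big(v_N^{1/2}N^{-\eps/3}\big).
\]
For $t\in[v_{2N},v_N]$ put
\[
B(t):=\widetilde B^N(t-v_{2N})+\sum_{N'>N}\widetilde B^{N'}(l_{N'}).
\]
The pieces are independent, so this defines a Brownian motion on $[0,v_{N_0}]$, which we extend to $[0,\infty)$. Summing over blocks gives $R_n=B(v_n)+O(n^{-(d-2)/4-\eps/3})$. Together with \eqref{dec1}, this proves the first assertion.

The second follows from the Brownian LIL at zero. Indeed, $\log\log(1/v_n)\sim\log\log n$. Also $v_n-v_{n+1}=O(v_n/n)$, so by L\'evy's modulus of continuity the times $v_n$ give the same upper and lower limits as continuous time.
\end{proof}

\subsection{Case II: $\alpha<2$}

For a set $A\subset\cB_N$ write $M(A):=\sum_{z\in A}X(z)\eta_z$. On the event that $X\le w$ throughout $A$, this equals the martingale sum $\sum_{z\in A}X(z)1_{\{X(z)\le w\}}\eta_z$. Hence, for any $\alpha$ and any $w>0$,
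\begin{equation}\label{trunc}
\E\big[M(A)^2\wedge w^2\big]\le(1+\sigma^2)\sum_{z\in A}\E\big[X(z)^2\wedge w^2\big].
\end{equation}

\begin{lemma}\label{l:less}
If $\alpha<2$, then $\pp(|M_N|>uN^{-\xi})\le Cu^{-\alpha}$ for all $u>0$.
\end{lemma}

\begin{proof}
By \eqref{Vtail}, $\E[X(z)^2\wedge w^2]\le Cp(z)^\alpha w^{2-\alpha}$. Take $A=\cB_N$ and $w=uN^{-\xi}$ in \eqref{trunc}, and use \eqref{sums} and Markov's inequality.
\end{proof}

\subsection{Case III: $\alpha=2$}

Put $\ell_N:=\sqrt{\log N\,\log\log N}$.

\begin{lemma}\label{l:two}
If $\alpha=2$, there is $A_0$ such that $\pp(|M_N|>uN^{-\xi})\le Cu^{-2}$ for all $u\ge A_0\ell_N$.
\end{lemma}

\begin{proof}
Let $u\ge1$ and $w:=uN^{-\xi}$. By \eqref{Vtail} and $p_k\le Cg_N$,
\[
\E\big[X(k,x)^2\wedge w^2\big]\le Cg_N(x)^2\log\Big(\e+\frac{w}{g_N(x)}\Big)
\le Cg_N(x)^2\Big(\log(Nu)+\frac{|x|^2}N\Big).
\]
Summing \eqref{trunc} over the boxes $Q$ of $\cB_N$ gives
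\begin{equation}\label{S2}
\sum_Q\E\big[M(Q)^2\wedge w^2\big]\le CN^{-2\xi}\log(Nu).
\end{equation}

Let $\Phi(y):=y^4$ on $[0,1]$ and $\Phi(y):=4y-3$ on $[1,\infty)$. This function is convex, and $\Phi(2y)\le16\Phi(y)$. For $t\ge L^{4d}$, Proposition \ref{p:box}(i) gives
\[
\E\Phi(T^*/t)\le(L^{2d}/t)^4+CL^{d+1}\int_0^\infty\frac{\min\{s/t,1\}^3}{t\,s^2}\,\ud s
\le CL^{d+1}t^{-2}.
\]
Let $p_Q:=\max_{z\in Q}p(z)$, and ignore the boxes with $p_Q=0$. By translation invariance, $M(Q)/p_Q$ has the law of the final value of a transform of $(T_i-T_0)$ by deterministic multipliers in $[0,1]$. Such a transform has a smaller square function than $(T_i-T_0)$. Also $|T_i-T_0|\le T^*$. The two-sided Burkholder--Davis--Gundy inequality for convex functions \cite{Bur} therefore gives
\[
\E\Phi(|M(Q)|/w)\le C\,\E\Phi(p_QT^*/w)\le CL^{d+1}p_Q^2w^{-2}.
\]
The last step is allowed because $w/p_Q\ge cN^{(d+2)/4}\ge L^{4d}$. Since $L\le\sqrt N$, we have $L^{d+1}p_Q^2\le C\sum_{(k,x)\in Q}g_N(x)^2$. Thus
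\begin{equation}\label{S1}
\sum_Q\E\Phi(|M(Q)|/w)\le CN^{-2\xi}w^{-2}=Cu^{-2}.
\end{equation}

For each of the $5^{d+1}$ colours, the variables $M(Q)$ are independent and centred. Apply Lemma \ref{l:FN} with $a=5^{-d-1}$ to each colour. With \eqref{S2} and \eqref{S1} we obtain
\[
\pp(|M_N|>w)\le Cu^{-2}+C\exp\big(-c_2u^2/\log(Nu)\big).
\]
The function $u^2/(\log(Nu)\log u)$ increases for $u\ge\e$. Its value at $u=A_0\ell_N$ tends to $2A_0^2$ as $N\to\infty$. If $c_2A_0^2\ge2$ and $N_0$ is large, the exponential is therefore at most $u^{-2}$ for all $u\ge A_0\ell_N$.
\end{proof}

\subsection{The integral test}

In this subsection $\alpha\le2$. Put $u_N:=1$ if $\alpha<2$, and $u_N:=A_1\ell_N$ if $\alpha=2$, where $A_1$ is a large constant.

\begin{lemma}\label{l:sup}
For $u\ge u_N$, we have $\pp\big(\sup_{n\ge N}|R_n|>uN^{-\xi}\big)\le Cu^{-\alpha}$.
\end{lemma}

\begin{proof}
Doob's inequality for the submartingale $(|R_N-R_n|-w/2)^+$ gives
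\[
\pp(M_N^*>w)\le\frac2w\int_{w/2}^\infty\pp(|M_N|>s)\,\ud s .
\]
By Lemmas \ref{l:less} and \ref{l:two}, it follows that $\pp(M_N^*>uN^{-\xi})\le Cu^{-\alpha}$. This holds for all $u>0$ if $\alpha<2$, and for $u\ge2A_0\ell_N$ if $\alpha=2$.

Put $u^{(i)}:=\frac12(1-2^{-\xi/2})2^{i\xi/2}u$. Since $\sup_{n\ge N}|R_n|\le2\sum_{i\ge0}M^*_{2^iN}$, the event in the lemma forces $M^*_{2^iN}>u^{(i)}(2^iN)^{-\xi}$ for some $i\ge0$. When $\alpha=2$ and $A_1$ is large, $u\ge u_N$ implies $u^{(i)}\ge2A_0\ell_{2^iN}$ for all $i$. So in both cases the probability is at most $C\sum_i(u^{(i)})^{-\alpha}\le Cu^{-\alpha}$.
\end{proof}

The next lemma produces large values of both signs.

\begin{lemma}\label{l:sign}
Let $\gamma:=\E|\eta_{1,0}|/6$ and $u_N\le u\le N$. There are a stopping time $\tau_N$ with values in $[N,2N)\cup\{\infty\}$ and an event $E_N\subset\{\tau_N<\infty\}$ with the following properties. The event $E_N$ depends only on the environment in $\cB_N$, and $\pp(E_N)\ge cu^{-\alpha}$. On $E_N$, for each choice of sign,
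\[
\pp\big(\pm R_{\tau_N}>\gamma uN^{-\xi}\ \big|\ \F_{\tau_N}\big)\ge c .
\]
\end{lemma}

\begin{proof}
Put $w:=uN^{-\xi}$. Let $\tau=\tau_N$ be the first $n\in[N,2N)$ with $\max_xX(n+1,x)>w$. This is a stopping time, and $\pp(\tau<\infty)\ge c_3u^{-\alpha}$ by Lemma \ref{l:max}.

On $\{\tau<\infty\}$ let $x_*$ be the first maximizer. We have $\E[R_\tau\mid\F_\tau]=0$ and
\[
\E\big[|R_\tau|\mid\F_\tau\big]\ge\E\big[R_\tau\operatorname{sgn}(\eta_{\tau+1,x_*})\mid\F_\tau\big]
=X(\tau+1,x_*)\,\E|\eta_{1,0}|\ge6\gamma w .
\]
Hence $\E[(\pm R_\tau)^+\mid\F_\tau]\ge3\gamma w$ for both signs.

For $H\ge1$ put $\Gamma:=\E[|R_\tau|1_{\{|R_\tau|>Hw\}}\mid\F_\tau]$ on $\{\tau<\infty\}$. Integrating the bound of Lemma \ref{l:sup} gives
\[
\E[\Gamma;\,\tau<\infty]\le CH^{1-\alpha}wu^{-\alpha},
\]
with $C$ independent of $H$. Fix $H$ so that $CH^{1-\alpha}\le\gamma c_3/2$. By Markov's inequality, the event
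\[
E_N:=\{\tau<\infty,\ \Gamma\le\gamma w\}
\]
has probability at least $c_3u^{-\alpha}/2$. On $E_N$,
\[
3\gamma w\le\gamma w+Hw\,\pp(\pm R_\tau>\gamma w\mid\F_\tau)+\gamma w ,
\]
so the conditional probability is at least $\gamma/H$.

Finally, for $n\ge N$ the variable $R_n$ depends only on the environment after time $N$. So on $\{\tau=n\}$ the variable $\Gamma$ is a function of the environment at times in $(N,n]$. Thus $E_N$ is determined by $\cB_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By monotonicity, $J(\psi)<\infty$ if and only if $\sum_N\psi(N)^{-\alpha}<\infty$, the sum being over powers of two. When $\alpha=2$ we write $h_j:=\psi(2^j)^2/j$, which is nondecreasing.

(i) We first note that $\psi(N)/u_N\to\infty$. This is clear if $\alpha<2$. If $\alpha=2$, it follows from
\[
\frac{\log m}{h_m}\le C\sum_{\sqrt m<j\le m}\frac1{jh_j}\longrightarrow0 .
\]
So for each $\eps>0$, Lemma \ref{l:sup} applies with $u=\eps\psi(N)$ for all large $N$. By the Borel--Cantelli lemma, a.s.\ $\sup_{n\ge N}|R_n|\le\eps\psi(N)N^{-\xi}$ for all large $N$. This proves (i).

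(ii) Fix $H\ge1$ and put $\hat u_N:=\max\{H\psi(2N),u_N\}$. We claim that $\sum_N\hat u_N^{-\alpha}=\infty$. This is clear if $\alpha<2$. If $\alpha=2$, then
\[
\hat u_{2^j}^2\le CH^2j\max\{h_{j+1},\log j\}.
\]
If $h_{j+1}\ge\log j$ for all large $j$, the claim follows from $J(\psi)=\infty$. Otherwise $h_{m+1}<\log m$ for infinitely many $m$. For each such $m$, the terms with $\sqrt m<j\le m$ sum to at least $cH^{-2}$, and the claim follows again.

The series still diverges after we discard those $N$ with $\hat u_N>N$. For the remaining $N$, apply Lemma \ref{l:sign} with $u=\hat u_N$. The events $E_N$ are independent, so a.s.\ infinitely many of them occur. Fix a sign and an integer $m$, and let
\[
\mathcal A_m:=\bigcup_{N\ge m}\big\{\tau_N<\infty,\ \pm R_{\tau_N}>\gamma\hat u_NN^{-\xi}\big\}.
\]
Whenever $N\ge m$ and $E_N$ occurs, we have $\pp(\mathcal A_m\mid\F_n)\ge c$ at $n=\tau_N$. On the other hand, $\pp(\mathcal A_m\mid\F_n)\to1_{\mathcal A_m}$ a.s., by L\'evy's zero--one law. Hence $\pp(\mathcal A_m)=1$ for every $m$. So a.s.\ $\pm R_n>\gamma H\psi(n)n^{-\xi}$ for infinitely many $n$. As $H$ is arbitrary, (ii) follows.
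\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

The value $Z_n^-(x)$ is the average of $Z_{n-1}$ over the neighbours of $x$. Thus
\begin{equation}\label{atoms}
W_n\mu_n^*=\max_x\zeta_{n,x}Z_n^-(x),\qquad W_{n-1}\mu_{n-1}^*\ge\max_xZ_n^-(x).
\end{equation}
We use the identity for upper bounds and the inequality for lower bounds. Below, $N$ is the power of two with $N<n\le2N$. Note that $W_L/W_n\to1$ a.s.

\begin{proof}[Proof of Theorem \ref{t3}(i)]
By Lemma \ref{l:fac} and \eqref{sums}, for $q<\alpha$ close enough to $\alpha$,
\begin{equation}\label{slice}
\Big\|\Big(\sum_x\big|(1+\zeta_{n,x})\Delta_b(n,x)\big|^q\Big)^{1/q}\Big\|_q
\le CN^{-\delta-\frac d2(1-1/q)}=o(a_n),
\end{equation}
uniformly in $L\le b\le2L$.

\smallskip
\noindent\textit{Upper bound.} Let $Y_x:=\zeta_{n,x}p_n(x)V_L(n,x)$. By \eqref{Vtail},
\[
\pp\Big(\max_xY_x>t\Big)\le Ct^{-\alpha}\sum_xp_n(x)^\alpha\le C(a_n/t)^\alpha .
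\]
Take $t=ya_n/2$, and use \eqref{atoms} and \eqref{slice}. This gives the upper bound for $\mu_n^*$. If $\alpha<2$, we also have
\[
\pp\Big(\sum_xY_x^2>t^2\Big)\le t^{-2}\sum_x\E[Y_x^2\wedge t^2]\le C(a_n/t)^\alpha .
\]
In this case $q<2$, so \eqref{slice} also controls the $\ell^2$ norm of the error. This gives the upper bound for $I_n^{1/2}$.

\smallskip
\noindent\textit{Lower bound.} Fix $y>0$. Choose $c_0>0$ with $p_n(x)\ge c_0n^{-d/2}$ for all large $n$ and all $(n,x)\in\Lambda$ with $|x|\le\sqrt n$. Let $t:=2c_0^{-1}yn^{d/(2\alpha)}$. For large $n$ we have $L^{2d}\le t\le L^{6d}$. By Proposition \ref{p:box}(ii) and the pigeonhole principle, there is a deterministic $b=b(n,y)\in(L,2L]$ with
\[
\pp\Big(\max_{x\in[0,L)^d:\,(b,x)\in\Lambda}V_b(b,x)>t\Big)\ge cL^dt^{-\alpha}.
\]
Let $x_0$ be either $0$ or a unit coordinate vector, chosen so that $(n-b,x_0)\in\Lambda$. Translate the last event by $(n-b,\,x_0+5Lw)$, for $w\in\Z^d$. The translated events are independent, and they concern sites of $\Lambda$ at time $n$. At least $cn^{d/2}L^{-d}$ of the translated cubes lie in $\{|x|\le\sqrt n\}$. Hence
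\[
\pp\Big(\max_xp_n(x)V_b(n,x)>2ya_n\Big)\ge1-\exp(-cn^{d/2}t^{-\alpha})\ge1-\e^{-cy^{-\alpha}},
\]
with $c$ independent of $y$. Now use \eqref{slice} with this $b$, then \eqref{atoms}, and $a_{n-1}/a_n\to1$. This proves the lower bound for $\mu_n^*$. The bound for $I_n^{1/2}\ge\mu_n^*$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
Suppose $J(\psi)<\infty$. The second bound of Lemma \ref{l:max} and the Borel--Cantelli lemma give
\[
\max_{z\in\cB_N}\zeta_zX(z)=o\big(\psi(N)N^{-\xi}\big)\quad\text{a.s.}
\]
By \eqref{dec2} and \eqref{atoms}, $\mu_n^*=o(\psi(n)n^{-\xi})$ a.s.

Suppose $J(\psi)=\infty$, and fix $H\ge1$. The sum of $\psi(2N)^{-\alpha}$ over those $N$ with $H\psi(2N)\le N$ diverges. By the first bound of Lemma \ref{l:max} and the independence of the blocks, a.s.
\[
\max_{z\in\cB_N}X(z)>H\psi(2N)N^{-\xi}
\]
for infinitely many $N$. By \eqref{dec2} and \eqref{atoms}, for each large such $N$ there is $n\in[N,2N)$ with $\mu_n^*\ge\frac H2\psi(n)n^{-\xi}$. Letting $H\to\infty$ completes the proof.
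\end{proof}

\appendix
\section{Appendix}

\subsection{The point-to-point moment bound}\label{sA.1}

We derive \eqref{gauss} under (H1) and (H2). The result is not new. Both the interpolation and a recursion of the kind used below appear in \cite{JLLLT}.

For $1<q<q'<\alpha$, H\"older's inequality gives
\begin{equation}\label{interp}
\|Z_n^-(x)\|_q\le p_n(x)^{\kappa}\,\|Z_n^-(x)\|_{q'}^{1-\kappa}
\end{equation}
for some $\kappa\in(0,1)$. So it suffices to show that $s_n:=\sup_x\|Z_n^-(x)\|_q\le Cn^{-d/2}$ for every $q<\alpha$ close to $\alpha$.

Suppose $\alpha\le2$ and $1+2/d<q<\alpha$. By \cite[Theorem 1.1(i)]{JunkLLT}, there is $c>0$ such that $\|Z_n^-(x)\|_q\le Cp_n(x)$ for $|x|\le cn$. For $|x|>cn$ the norm is exponentially small in $n$, by \eqref{interp} and $Z_n^-(x)\le W_{n-1}$.

Suppose $2<q<\alpha$. Use the identity \eqref{erase} with $m=\lfloor n/2\rfloor$ and $n\ge8a\ge8$. The first sum is at most $Cn^{-d/2}W_aV_{n-m}(n,x)$, so its norm is at most $Cn^{-d/2}$. For the second sum, note that $\|G_k(y)\|_q\le s_{n-m}$. Apply Burkholder's inequality, then Minkowski's inequality in $L^{q/2}$ conditionally on $\F_m$, and then the reverse Burkholder inequality. The norm of the second sum is at most
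\[
Cs_{n-m}\Big\|\Big(\sum_{a<k\le m}\sum_yZ_k^-(y)^2\eta_{k,y}^2\Big)^{1/2}\Big\|_q
\le Cs_{n-m}\|W_\infty-W_a\|_q ,
\]
with $C$ independent of $a$. Since $W_a\to W_\infty$ in $L^q$, we can fix $a$ so that
\[
n^{d/2}s_n\le C+\tfrac12(n-m)^{d/2}s_{n-m},\qquad n\ge8a .
\]
By induction, $n^{d/2}s_n$ is bounded.

\subsection{A truncated Fuk--Nagaev inequality}\label{sA.2}

Recall that $\Phi(y)=y^4$ for $0\le y\le1$ and $\Phi(y)=4y-3$ for $y\ge1$.

\begin{lemma}\label{l:FN}
Let $Y_1,\dots,Y_m$ be independent and centred. For $w>0$ put
\[
\Xi_1:=\sum_i\E\Phi(|Y_i|/w),\qquad \Xi_2:=\sum_i\E[Y_i^2\wedge w^2].
\]
For $a\in(0,1]$ there are $c,C$, depending only on $a$, such that
\[
\pp\Big(\Big|\sum_iY_i\Big|>aw\Big)\le C\,\Xi_1+2\exp(-cw^2/\Xi_2).
\]
\end{lemma}

\begin{proof}
We may assume $\Xi_1\le a/2$. Let $Y_i':=Y_i1_{\{|Y_i|\le w\}}$. Since $\Phi(y)\ge y$ for $y\ge1$,
\[
\pp(Y_i\ne Y_i'\text{ for some }i)\le\Xi_1,\qquad \Big|\sum_i\E Y_i'\Big|\le w\,\Xi_1\le aw/2 .
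\]
For independent centred variables $\widehat Y_i$, the Fuk--Nagaev inequality \cite[Corollary 1.8]{Nag} states that
\[
\pp\Big(\Big|\sum_i\widehat Y_i\Big|>t\Big)\le Ct^{-4}\sum_i\E\widehat Y_i^4
+2\exp\Big(-ct^2\Big/\sum_i\E\widehat Y_i^2\Big).
\]
Apply it with $\widehat Y_i=Y_i'-\E Y_i'$ and $t=aw/2$. Here $\sum_i\E\widehat Y_i^4\le16w^4\,\Xi_1$ and $\sum_i\E\widehat Y_i^2\le\Xi_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asm} S. Asmussen. Almost sure behavior of linear functionals of supercritical branching processes. \emph{Trans. Amer. Math. Soc.} 231 (1977), 233--248.

\bibitem{Bol} E. Bolthausen. A note on the diffusion of directed polymers in a random environment. \emph{Comm. Math. Phys.} 123 (1989), 529--534.

\bibitem{Bur} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{Cho} J. Chover. A law of the iterated logarithm for stable summands. \emph{Proc. Amer. Math. Soc.} 17 (1966), 441--443.

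\bibitem{CL} F. Comets and Q. Liu. Rate of convergence for polymers in a weak disorder. \emph{J. Math. Anal. Appl.} 455 (2017), 312--335.

\bibitem{CSY} F. Comets, T. Shiga and N. Yoshida. Directed polymers in a random environment: path localization and strong disorder. \emph{Bernoulli} 9 (2003), 705--723.

\bibitem{CY} F. Comets and N. Yoshida. Directed polymers in random environment are diffusive at weak disorder. \emph{Ann. Probab.} 34 (2006), 1746--1770.

\bibitem{CN} C. Cosco and S. Nakajima. Gaussian fluctuations for the directed polymer partition function for $d\ge3$ and in the whole $L^2$-region. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 872--889.

\bibitem{Fel} W. Feller. A limit theorem for random variables with infinite moments. \emph{Amer. J. Math.} 68 (1946), 257--262.

\bibitem{Hey} C. C. Heyde. On central limit and iterated logarithm supplements to the martingale convergence theorem. \emph{J. Appl. Probab.} 14 (1977), 758--775.

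\bibitem{HL} C. C. Heyde and J. R. Leslie. Improved classical limit analogues for Galton--Watson processes with or without immigration. \emph{Bull. Austral. Math. Soc.} 5 (1971), 145--155.

\bibitem{IK} A. Iksanov and Z. Kabluchko. A central limit theorem and a law of the iterated logarithm for the Biggins martingale of the supercritical branching random walk. \emph{J. Appl. Probab.} 53 (2016), 1178--1192.

\bibitem{IS} J. Z. Imbrie and T. Spencer. Diffusion of directed polymers in a random environment. \emph{J. Stat. Phys.} 52 (1988), 609--626.

\bibitem{JunkFl} S. Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

\bibitem{JunkLLT} S. Junk. Local limit theorem for directed polymers beyond the $L^2$-phase. arXiv:2307.05097.

\bibitem{JLtail} S. Junk and H. Lacoin. The tail distribution of the partition function for directed polymers in the weak disorder phase. \emph{Comm. Math. Phys.} 406 (2025), Paper No.~48.

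\bibitem{JLLLT} S. Junk and H. Lacoin. Local limit theorem for directed polymers in a random environment in the full weak disorder regime. arXiv:2611.02998.

\bibitem{JLnear} S. Junk and H. Lacoin. The near-critical behavior for directed polymers in dimensions $d\ge3$. arXiv:2612.34815.

\bibitem{Law} G. F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, Boston, 1991.

\bibitem{Nag} S. V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem{Sinai} Ya. G. Sinai. A remark concerning random walks with random potentials. \emph{Fund. Math.} 147 (1995), 173--180.

\bibitem{Str} V. Strassen. An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964), 211--226.

\bibitem{Var} V. Vargas. A local limit theorem for directed polymers in random media: the continuous and the discrete case. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 521--534.

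\end{thebibliography}

\end{document}
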